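# Exact balance of shear, dilatation and rotation in transition to shear band in amorphous solids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shear bands in amorphous solids grow out of three entangled local motions: shear, dilatation and rotation. Simulations analysed with a second-order fit of the atomic displacements show that these motions first coincide in space, then separate, and coincide again in the mature band. Here we replace the fit by an exact decoupling and derive a criterion for the separation. We construct three non-negative factors $S$, $D$ and $R$ that leave no residual displacement, hold at finite strain and rotation, and obey $\langle S\rangle=\langle D\rangle+\langle R\rangle$ for every non-affine rearrangement. These factors are essentially unique. A local form of the balance shows that independent events appear synchronous above their own size, that a finite volume-preserving cluster is never exactly synchronous, and that a planar band always is. For a sinusoidally modulated plastic layer of thickness $w$, the rotation peaks jump from the soft spots to the hard ligaments when the spot spacing falls below $3.94w$, whatever the Poisson ratio and the modulation amplitude. The shear–rotation correlation is then positive, negative and positive again as the layer fills. We also prove that the extreme-value ranking taken as evidence for dominant dilatation occurs in isotropic Gaussian displacement fields, however weak their dilatation, and we give a quantitative test to replace it.

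## I. Introduction

Metallic glasses and many other amorphous solids fail by concentrating plastic strain in a thin band [1]. The elementary event is usually taken to be a shear transformation zone (STZ) [2,3]. It acts on its surroundings as an Eshelby inclusion [4], and the band is viewed as a line of such events [5]. Other motions take part as well. Vorticity accompanies the slip [6], and the density oscillates along the band [7]. In the STZ-vortex model of Şopu et al. [8], a rotating region passes the activity from one STZ to the next.

Yang, Wang and Dai [9] separated these motions with a two-term gradient (TTG) model. They fit the displacements around each atom with a first gradient $\mathbf H$ and a second gradient $\boldsymbol\eta$, and split each tensor into three parts. Products of the corresponding norms define the factors $\xi_S$, $\xi_D$ and $\xi_R$. In a simulated Cu$_{50}$Zr$_{50}$ glass, the factors overlap at small strain. Rotation alternates with the other two just before the band forms, and the overlap returns afterwards. From the statistics of the largest values, these authors also concluded that dilatation dominates the first events.

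That description has three limitations. The fit leaves a residual, and all three products vanish where $\boldsymbol\eta$ does, for example inside a uniform band. The splitting is linear in $\mathbf H$, so a finite rotation is partly read as shear and dilatation. Finally, the sequence is observed without a criterion for when it occurs. More recent work treats the band as a screened soft mode [10], proves that discrete STZs line up in antiplane shear [11], or follows topological defects of the displacement field [12]. To our knowledge, none of it gives an exact finite-strain relation among the three motions or a condition for their separation.

This paper supplies both, building on several known ideas. Delaunay interpolation of atomic displacements was used by Jin et al. [13]. At infinitesimal strain our global balance reduces to Korn's identity, known in turbulence as Betchov's first relation [14]. Its local imbalance then reduces to the Okubo–Weiss or $Q$ invariant, for which finite-time versions exist [15]. Integral identities for the determinant are also a standard tool in rigidity estimates [16]. The new results are the three finite-strain factors, their uniqueness, their local balance law, and the consequences for shear banding.

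## II. Model details

Our kinematic results need no constitutive law. We consider a periodic cell and write $\langle\cdot\rangle$ for its volume average. The deformation is $\bar{\mathbf F}\mathbf X$ plus a periodic Lipschitz function, where $\bar{\mathbf F}$ is the macroscopic gradient. Unless stated otherwise, we first apply $\bar{\mathbf F}$ to the reference positions. The remaining map is $\mathbf X\mapsto\mathbf X+\mathbf u(\mathbf X)$, where $\mathbf u$ is the periodic non-affine displacement.

For explicit patterns we use isotropic linear elasticity, with Lamé constants $\lambda,\mu$ and Poisson ratio $0\le\nu<1/2$. We prescribe a plastic eigenstrain $\mathbf M+v\mathbf I/3$, with $\mathbf M$ symmetric and traceless. A Fourier mode with unit wave vector $\mathbf n$ has $\hat{\mathbf H}=\mathbf a\otimes\mathbf n$, where $\mathbf H=\nabla\mathbf u$. Equilibrium reads

$$\mu\mathbf a+(\lambda+\mu)(\mathbf a\cdot\mathbf n)\mathbf n=2\mu\hat{\mathbf M}\mathbf n+(\lambda+\tfrac23\mu)\hat v\,\mathbf n .$$

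The parts of $\mathbf a$ transverse and parallel to $\mathbf n$ are therefore

$$\mathbf a_T=2[\hat{\mathbf M}\mathbf n-(\mathbf n\cdot\hat{\mathbf M}\mathbf n)\mathbf n],\qquad a_L=2\kappa\,\mathbf n\cdot\hat{\mathbf M}\mathbf n+(1-\tfrac43\kappa)\hat v, \tag{1}$$

where $\kappa=\mu/(\lambda+2\mu)=(1-2\nu)/[2(1-\nu)]$. All results below are analytical.

## III. Theoretical framework

### A. Mapping the deformation field

We divide the reference configuration into Delaunay tetrahedra and interpolate the atomic displacements linearly in each one. This Lipschitz field reproduces every atomic displacement exactly. Any smoothed version of it may be used instead.

Let $\mathbf F$ be the deformation gradient and $J=\det\mathbf F$. Write $\mathbf F=\mathbf Q\mathbf U$, with $\mathbf Q$ a proper rotation and $\mathbf U$ symmetric with eigenvalues $\lambda_1\ge\lambda_2\ge|\lambda_3|$. For $J>0$ this is the polar decomposition. A tetrahedron turned inside out by a rearrangement has $\lambda_3<0$.

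The map $\mathbf X+\mathbf u$ has degree one. The degree formula [17] therefore gives, for every continuous periodic $f$,

$$\int f(\mathbf X+\mathbf u)\,J\,d\mathbf X=\int f(\mathbf X)\,d\mathbf X. \tag{2}$$

Invertibility is not required. The formula also holds in infinite space when $\mathbf u$ is bounded and $f$ has compact support. For the total deformation, periodicity gives $\langle\mathbf F\rangle=\bar{\mathbf F}$, and Eq. (2) with $f=1$ gives $\langle J\rangle=\det\bar{\mathbf F}$.

### B. Decoupling the three motions at finite deformation

Put $j=J^{1/3}$ for $J>0$ and $j=J$ otherwise. We define the shear, dilatation and rotation factors as

$$S=\operatorname{tr}\mathbf U-3j,\qquad D=J-3j+2,\qquad R=\operatorname{tr}\mathbf U-\operatorname{tr}\mathbf F. \tag{3}$$

For $J>0$, each factor is non-negative and vanishes exactly when its motion is absent:

- $S\ge0$ is the inequality between the arithmetic and geometric means of the stretches. Equality means that the shape is unchanged.
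- $D=(j-1)^2(j+2)$ vanishes only if the volume is unchanged.
- If $\mathbf Q$ rotates by an angle $\psi$ about a unit vector $\mathbf e$, Rodrigues' formula gives $R=(1-\cos\psi)(\operatorname{tr}\mathbf U-\mathbf e\cdot\mathbf U\mathbf e)$. The last bracket is at least $\lambda_2+\lambda_3>0$, so $R=0$ only for $\mathbf Q=\mathbf I$.

For $J\le0$ the factors remain non-negative, since $S\ge\lambda_1$, $D=2-2J$ and $\lambda_2+\lambda_3\ge0$. Atomic values follow by assigning a quarter of each tetrahedron to each of its vertices.

A superposed rigid rotation of any size leaves $S$ and $D$ unchanged. The TTG factors lack this property. For example, a twist by the angle $\alpha X_3$ about the third axis has $J=1$, so $D=0$. Yet $\operatorname{tr}\mathbf H=2(\cos\alpha X_3-1)$ and its gradient are generally nonzero, so $\xi_D>0$.

At small strain, let $\boldsymbol\varepsilon$ and $\mathbf W$ be the symmetric and skew parts of $\mathbf H$, and let $\theta=\operatorname{tr}\mathbf H$. To leading order,

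$$S=\tfrac12|\operatorname{dev}\boldsymbol\varepsilon|^2,\qquad D=\tfrac13\theta^2,\qquad R=\tfrac12|\mathbf W|^2. \tag{4}$$

The useful feature of Eq. (3) is that the stretch tensor and the cube root cancel in one combination:

$$S-D-R=\operatorname{tr}\mathbf F-J-2. \tag{5}$$

The average of the right-hand side depends only on $\bar{\mathbf F}$. For the non-affine map it is zero, which gives the central result

$$\boxed{\langle S\rangle=\langle D\rangle+\langle R\rangle.} \tag{6}$$

This holds for each configuration, at any strain and for any interaction. For the total deformation it holds after subtracting from each average its value at $\bar{\mathbf F}$.

No rearrangement escapes detection. If $\langle S\rangle=0$, all three factors vanish, so $\mathbf F=\mathbf I$ and $\mathbf u$ is constant. Moreover, an excess of shear in one region requires an equal excess of rotation plus dilatation elsewhere. In a volume-preserving rearrangement, the pairing of STZs and vortices [8] is thus a kinematic necessity.

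The balance also has a local form. For a periodic $C^2$ weight $f$,

$$\int f\,(S-D-R)=\int J\,[f(\mathbf X+\mathbf u)-f(\mathbf X)-\mathbf u\cdot\nabla f]+\int(J-1)\,\mathbf u\cdot\nabla f. \tag{7}$$

To prove it, write Eq. (5) as $\nabla\cdot\mathbf u-(J-1)$. Integration by parts gives $\int f\,\nabla\cdot\mathbf u=-\int\mathbf u\cdot\nabla f$. Equation (2) gives $-\int f(J-1)=\int J[f(\mathbf X+\mathbf u)-f(\mathbf X)]$. Adding the two yields Eq. (7).

### C. Uniqueness of the factors

One may ask whether Eq. (3) is only one convenient choice among many. Let $S',D',R'$ be continuous non-negative functions of $\mathbf F$ with the following properties for $J>0$:

1. $S'$ is a symmetric function of the stretches and vanishes when they are equal.
2. $D'$ depends only on $J$ and vanishes at $J=1$.
3. $R'$ is independent of the coordinate axes and vanishes for a pure stretch.

Suppose also that $\langle S'-D'-R'\rangle$ depends only on $\bar{\mathbf F}$, for all Lipschitz deformations. *Then there are constants $a_1,a_2\ge0$ such that, for $J>0$,*

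$$(S',D',R')(\mathbf F)=a_1\,(S,D,R)(\mathbf F)+a_2\,J\,(S,D,R)(\mathbf F^{-1}). \tag{8}$$

The second term is the same triple measured from the deformed configuration. The only freedom is therefore an overall scale and the weight given to the two configurations.

For the proof, put $N=S'-D'-R'$. A continuous function of $\mathbf F$ whose integral depends only on affine boundary data is an affine combination of $\mathbf F$, $\operatorname{cof}\mathbf F$ and $J$ [18]. Invariance under a change of axes makes the matrix coefficients multiples of $\mathbf I$, so

$$N=a_0+a_1\operatorname{tr}\mathbf F+a_2\operatorname{tr}\operatorname{cof}\mathbf F+a_3J.$$

At $\mathbf F=j\mathbf I$ we have $D'=-N$. This cubic in $j$ is non-negative and vanishes at $j=1$, so that root is double. Hence $a_3=-a_1-2a_2$ and $a_0=-2a_1-a_2$, which gives

$$D'=a_1(j^3-3j+2)+a_2(2j^3-3j^2+1).$$

At $\mathbf F=\mathbf U$ we have $S'=N+D'$, so

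$$S'=a_1(\operatorname{tr}\mathbf U-3j)+a_2(\operatorname{tr}\operatorname{cof}\mathbf U-3j^2).$$

Finally, $R'=N(\mathbf U)-N(\mathbf F)$. These three expressions are Eq. (8), because $\operatorname{tr}\operatorname{cof}\mathbf F=J\operatorname{tr}\mathbf F^{-1}$. For the stretches $(t^2,t^{-1},t^{-1})$, the condition $S'\ge0$ gives $a_1\ge0$ as $t\to\infty$ and $a_2\ge0$ as $t\to0$. This completes the proof.

## IV. Results and discussions

### A. Spatial pattern of shear banding

By Eq. (6), $S$ and $D+R$ are two distributions of equal mass. We measure their separation at resolution $\ell$ by

$$\Sigma_\ell=\frac{\langle|G_\ell*(S-D-R)|\rangle}{2\langle S\rangle}\in[0,1],$$

where $G_\ell$ is a normalized Gaussian of standard deviation $\ell$ in each direction. The value 0 means exact synchrony, and 1 means disjoint supports.

Take $f$ in Eq. (7) to be the periodized Gaussian, and average the absolute value over its centre. Along any direction, the first and second derivatives of $G_\ell$ have $L^1$ norms $0.80/\ell$ and $0.97/\ell^2$. Taylor's formula with integral remainder then gives

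$$\Sigma_\ell\le\frac{\langle|J||\mathbf u|^2\rangle}{4\ell^2\langle S\rangle}+\frac{\langle|J-1||\mathbf u|\rangle}{2\ell\langle S\rangle}. \tag{9}$$

We first apply this to independent events in linear elasticity. Take spheres of radius $r$ at Poisson-distributed positions in a large cell, with independent eigenstrains of finite variance. By Eq. (4), each Fourier mode contributes

$$R=\tfrac14|\mathbf a_T|^2,\qquad D=\tfrac13|a_L|^2,\qquad S=R+D, \tag{10}$$

so $\langle|\mathbf H|^2\rangle\le4\langle S\rangle$.

The power spectra of the events add, and each is a radial form factor times a function of $\mathbf n$. Dividing a spectrum by the squared wave number converts $|\mathbf H|^2$ into $|\mathbf u|^2$. The ratio $\langle|\mathbf u|^2\rangle/\langle|\mathbf H|^2\rangle$ is therefore the double integral of $1/(4\pi|\mathbf X-\mathbf X'|)$ over one sphere divided by its volume, which is $2r^2/5$. Put $\delta=\langle D\rangle/\langle S\rangle$ and use $\langle\theta^2\rangle=3\langle D\rangle$. The Cauchy–Schwarz inequality turns Eq. (9) into

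$$\Sigma_\ell\le\frac25\left(\frac r\ell\right)^2+\sqrt{\frac{6\delta}{5}}\,\frac r\ell . \tag{11}$$

For volume-preserving eigenstrains and $\nu=0.37$, Eq. (18) below gives $\delta\approx0.036$. Then $\Sigma_\ell<0.21$ at $\ell=2r$ and $\Sigma_\ell<0.08$ at $\ell=4r$, at any density of events. Independent events thus appear synchronous when viewed above their own size.

Next we let the events gather along a future band. In plane strain, take a plastic shear $M_{xy}=\gamma/2$, with $\gamma=g(x)$ for $|y|<w/2$ and $\gamma=0$ outside. For a wave vector $(k,q)$, define

$$c=\frac{q^2-k^2}{k^2+q^2},\qquad\sigma=\frac{2kq}{k^2+q^2},\qquad\beta=1-\kappa,\qquad b=1-\beta\sigma^2 .$$

With $\omega=W_{xy}$, Eq. (1) gives

$$\hat\omega=\tfrac12c\hat\gamma,\quad\hat\varepsilon_{xy}=\tfrac12b\hat\gamma,\quad\hat\varepsilon_{xx}-\hat\varepsilon_{yy}=\beta\sigma c\hat\gamma,\quad\hat\theta=\kappa\sigma\hat\gamma . \tag{12}$$

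Here $R=\omega^2$ and $S=\varepsilon_{xy}^2+(\varepsilon_{xx}-\varepsilon_{yy})^2/4+\theta^2/12$. As in Ref. [9], we follow profiles along the band. We write $\mathcal S(x),\mathcal D(x),\mathcal R(x)$ for the integrals of the factors over $y$, and $C$ for the Pearson correlation of $\mathcal S$ and $\mathcal R$.

A chain of soft spots with spacing $L=2\pi/k$ is described by

$$g=\gamma_0(1+m\cos kx),\qquad 0<m\le1 .$$

The minima of $g$ are the hard ligaments. Let $[\cdot]$ denote the average over $q$ with the normalized weight $2\sin^2(qw/2)/(\pi wq^2)$. The multipliers $c$ and $b$ are even in $k$ and preserve the cosine. The other two are odd and turn it into a sine. Parseval's identity in $y$ gives, in units of $w\gamma_0^2/4$,

$$\begin{aligned}
\mathcal R&=1+2m[c]\cos kx+m^2[c^2]\cos^2kx,\\
\mathcal S&=1+2m[b]\cos kx+m^2[b^2]\cos^2kx+m^2[b^2-z]\sin^2kx,\\
\mathcal D&=\tfrac43\kappa^2m^2[\sigma^2]\sin^2kx,
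\end{aligned} \tag{13}$$

where $z=b^2-\beta^2\sigma^2c^2-\kappa^2\sigma^2/3$. The inequalities $c^2\le b\le1$ and $\kappa\le b$ imply $|z|\le b$.

The average $[k^2/(k^2+q^2)]$ equals $w^{-1}\iint\frac k2e^{-k|y-y'|}dy\,dy'$, taken across the layer. Evaluating it gives

$$[c]=\frac{2(1-e^{-s})}{s}-1,\qquad s=\frac{2\pi w}{L}. \tag{14}$$

This decreases from $1$ to $-1$ and vanishes at $s=1.594$.

The positions of the peaks now follow. The derivative of $\mathcal S$ with respect to $\cos kx$ is $2m([b]+m[z]\cos kx)\ge0$, so shear always peaks on the soft spots. The profile $\mathcal R$ is convex in $\cos kx$, so its maximum lies on a spot or on a ligament. The two values differ by $\mathcal R(0)-\mathcal R(L/2)=4m[c]$. *The rotation maxima therefore lie on the ligaments exactly when*

$$\boxed{L<L_c=3.94\,w,} \tag{15}$$

*for every modulation amplitude and every Poisson ratio.*

The correlation changes sign near the same spacing. From the two harmonics in Eq. (13),

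$$\operatorname{Cov}(\mathcal S,\mathcal R)=2m^2\left([c][b]+\tfrac1{16}m^2[c^2][z]\right). \tag{16}$$

Since $[c^2]\,|[z]|\le[b]$, this has the sign of $[c]$ whenever $|[c]|>m^2/16$. Equation (14) gives $[c]=-0.071$ at $L=3.5w$ and $[c]=0.078$ at $L=4.5w$. Thus $C<0$ for $L\le3.5w$ and $C>0$ for $L\ge4.5w$. The sign change tends to $L_c$ as $m\to0$.

The dilatation in Eq. (13) peaks halfway between spots and ligaments. This agrees with the dilatation zones seen at the borders of rotation zones in Ref. [9]. Suppose the events are also dilatant, with $v=\alpha\gamma$. By Eq. (1), $\mathcal R$ is unchanged. The added part of $\theta$ is even in $y$ and the original part is odd, so $\mathcal D$ simply gains the term $(1-4\kappa/3)^2\alpha^2wg^2/3$, which peaks on the soft spots.

We can now follow a layer with $L\le3.5w$ through three stages, again with $v=0$.

*Sparse activation.* Let finitely many spots be active, each being one period of the profile with $m=1$ between two zeros. Observe them in a window of length $\Lambda$. Both profiles are integrable, so $\Lambda\operatorname{Cov}\to\int\mathcal S\mathcal R\,dx$ as $\Lambda\to\infty$. Above the layer, $\omega$ has the $x$-transform $-\hat g(k)\sinh(|k|w/2)e^{-|k|y}$. It is therefore harmonic and not identically zero, so $\mathcal R>0$ almost everywhere. The limit is positive, and $C>0$ in every sufficiently long window.

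*Saturated chain.* When all spots are active, Eq. (16) gives $C<0$. The sign persists as the ligaments yield and $m$ decreases.

*Mature band.* Once the modulation at spacing $L$ has gone, let $g=g_0(x/\Lambda)$, where $g_0$ is a positive, nonconstant trigonometric polynomial and $\Lambda\gg w$. For each harmonic, $[(1-c)^2]$ and $[\sigma^2]$ are at most $2[1-c]$, which tends to zero with $w/\Lambda$. By Eq. (12), $\mathcal S$ and $\mathcal R$ both converge uniformly to $wg^2/4$. Hence $C\to1$.

This is the synchronous, separated, synchronous sequence reported in Ref. [9].

### B. Extreme statistics of the first events

Equation (6) implies $\langle D\rangle\le\langle S\rangle$ at every stage, with equality only if rotation vanishes everywhere. By Eq. (8), this does not depend on a choice of relative weights. Dilatation thus never exceeds shear on average, although it might still be more localized.

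Reference [9] tested localization with the ratio $T(\xi)$ of the mean of the largest 1% of values to the overall mean, and found it largest for $\xi_D$ at early times. We now show that this ranking needs no special role for dilatation.

Let $\mathbf H$ and $\boldsymbol\eta$ be the gradients of a smooth, centred Gaussian displacement field. Assume that the field is statistically homogeneous and isotropic, reflections included, and that none of the three factors vanishes identically. *Then, however small the dilatation is,*

$$T(\xi_D)>4.8,\qquad T(\xi_R)<4,\qquad T(\xi_S)<4. \tag{17}$$

Under inversion, $\mathbf H$ is even and $\boldsymbol\eta$ is odd. At a given point they are therefore uncorrelated, and hence independent. Write $\chi_d$ for the length of a standard Gaussian vector with $d$ components.

The dilatation parts of $\mathbf H$ and $\boldsymbol\eta$ are fixed by the scalar $\theta$ and the vector $\nabla\theta$. Thus $\xi_D$ is proportional to a product $\chi_1\chi_3$ of independent variables. This product has mean $4/\pi$ and density

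$$\frac2\pi tK_1(t)\ge\frac2\pi tK_{1/2}(t)=\sqrt{2t/\pi}\,e^{-t},$$

where $K_n$ is a modified Bessel function. For $t\ge5.2$ the last expression exceeds $0.01e^{-(t-5.2)}$. That exponential has mass $0.01$ and mean $6.2$, so $T(\xi_D)\ge6.2\pi/4>4.8$.

The other four tensors contain no rotationally invariant component. The skew and deviatoric parts of $\mathbf H$ are irreducible, with dimensions 3 and 5, and $\boldsymbol\eta$ splits into dimensions 3, 3, 5 and 7. The eigenspaces of an isotropic covariance are invariant under rotations. Each squared norm is therefore proportional to

$$Z=\sum_i w_i\,\chi^2_{d_i}/d_i,\qquad w_i\ge0,\quad\sum_iw_i=1,\quad d_i\ge3 .$$

By symmetry, $\chi_d^2/d$ is the conditional mean of the average of its first three squares, given their total over all $d$ components. Jensen's inequality then gives $\mathbb E\,\phi(Z)\le\mathbb E\,\phi(\chi_3^2/3)$ for convex $\phi$. For $Y=\sqrt{3Z}$, the choices $\phi(Z)=Z^3$ and $\phi(Z)=-\sqrt Z$ yield

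$$\mathbb EY^6\le105,\qquad\mathbb EY\ge\sqrt{8/\pi}.$$

Both $\xi_R$ and $\xi_S$ are proportional to products of two independent variables of this kind. By Hölder's inequality, the mean of the top 1% of $\xi$ is at most $(100\,\mathbb E\xi^6)^{1/6}$. Hence $T\le(\pi/8)(100\cdot105^2)^{1/6}<4$, which proves Eq. (17).

The ranking arises because dilatation has the fewest components and so fluctuates most relative to its mean. Equation (17) does not exclude dilatation as a trigger, but the ranking alone cannot establish it.

The exact factors give a quantitative test instead. For the independent spheres considered above, insert Eq. (1) into Eq. (10). The directional averages of $|\mathbf M\mathbf n|^2$, $(\mathbf n\cdot\mathbf M\mathbf n)^2$ and $\mathbf n\cdot\mathbf M\mathbf n$ are $|\mathbf M|^2/3$, $2|\mathbf M|^2/15$ and $0$. This gives

$$\frac{\langle D\rangle}{\langle R\rangle}=\frac{8\kappa^2}{9}+\frac53\left(1-\frac{4\kappa}{3}\right)^2\frac{\mathbb Ev^2}{\mathbb E|\mathbf M|^2}. \tag{18}$$

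The first term is the elastic by-product of pure shear events and equals $0.038$ for $\nu=0.37$. Within this model, an excess over it measures the intrinsic dilatancy of the events.

### C. Percolation and the return of synchrony

The final synchrony does not depend on linear elasticity. A planar band has $\mathbf u=\mathbf h(\mathbf n\cdot\mathbf X)$ for some vector profile $\mathbf h$. Then $J=1+\mathbf h'\cdot\mathbf n$ and $\operatorname{tr}\mathbf F=3+\mathbf h'\cdot\mathbf n$. Equation (5) gives

$$S=D+R\quad\text{at every point}, \tag{19}$$

for any profile, slip and dilatancy.

A finite cluster behaves differently. Suppose it lies in an infinite medium and has the Eshelby decay $|\mathbf u|=O(|\mathbf X|^{-2})$ and $|\nabla\mathbf u|=O(|\mathbf X|^{-3})$. In Eq. (7), take $f=|\mathbf X|^2\zeta(\mathbf X/\rho)$, where $\zeta$ is a smooth cutoff equal to one near the origin.

Uniformly in $\rho$, we have $|\nabla f|=O(|\mathbf X|)$ and $|\nabla^2f|=O(1)$. By Eq. (5), $S-D-R$ contains only quadratic and cubic terms in $\nabla\mathbf u$. All integrands are therefore $O(|\mathbf X|^{-4})$, and dominated convergence as $\rho\to\infty$ gives

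$$\int|\mathbf X|^2(S-D-R)=\int J|\mathbf u|^2+2\int(J-1)\,\mathbf X\cdot\mathbf u. \tag{20}$$

If $J=1$ everywhere, this becomes $\int|\mathbf X|^2(S-R)=\int|\mathbf u|^2>0$. *A finite cluster must therefore either change volume locally or separate its shear from its rotation.*

In plane strain there is also a converse to Eq. (19). Let $\mathbf u$ be smooth on the whole plane, with $J=1$ and $S=R$ everywhere. Equation (5) gives $\nabla\cdot\mathbf u=0$, and $J=1$ then gives $\det\nabla\mathbf u=0$ for the in-plane gradient. The stream function of $\mathbf u$ thus has a vanishing Hessian determinant.

By the Hartman–Nirenberg theorem [19], a $C^2$ function on the plane with this property is a function of one linear coordinate plus an affine function. Hence $\mathbf u$ is constant along a family of parallel lines. Under these conditions, exact synchrony is equivalent to straight bands that span the system.

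One limit of the layer model shows the whole approach to connection with a single parameter. Let $g=\gamma_0$ on any fixed pattern occupying a fraction $p$ of the period, let $g=0$ elsewhere, and take $L/w\to0$. By Eq. (14), $c\to-1$ and $\sigma\to0$ in mean square for every nonzero harmonic. The mean of $g$ still has $c=1$. Equation (12) then gives the limiting profiles

$$\mathcal S=\tfrac w4g^2,\qquad\mathcal R=\tfrac w4(2p\gamma_0-g)^2,\qquad\mathcal D=0. \tag{21}$$

The ligaments rotate rigidly through the angle $p\gamma_0$, as in bookshelf faulting [20]. In units of $w\gamma_0^2/4$, $\mathcal R$ equals $(2p-1)^2$ in the transformed strips and $4p^2$ in the ligaments. For these profiles, with no smoothing,

$$C=\begin{cases}+1,&0<p<1/4,\\-1,&1/4<p<1,\end{cases}\qquad\Sigma_0=4p(1-p). \tag{22}$$

The correlation reverses abruptly at $p=1/4$, well before the strips join at $p=1$. The separation is complete at $p=1/2$ and disappears when the band connects. These values do not depend on the order in which the strips transform.

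### D. Overall mechanism of shear band formation

The results combine into one picture. Each shear event carries an equal amount of rotation plus dilatation [Eq. (6)]. While the events are independent, this compensation stays close to them, and the fields overlap at coarse resolution [Eq. (11)].

As events crowd into a layer, two contributions to the rotation compete. The mean slip rotates the layer in one sense. Modulations shorter than $L_c$ counteract this rotation on the soft spots and reinforce it on the ligaments [Eqs. (13)–(15)]. The secondary rotation of hard regions seen in Ref. [9] can therefore arise from compatibility and elastic equilibrium alone, without a separate activation process. When the ligaments yield, the deformation becomes planar and the balance holds point by point [Eq. (19)].

The scope of these statements differs. Equations (6)–(9), (19) and (20) are exact at finite deformation. The thresholds in Eqs. (15) and (22) belong to a linear elastic layer with a uniform cross-section and a prescribed plastic pattern. We have not derived the kinetics that select this pattern, nor the percolation exponent reported in Ref. [9]. Our factors also differ from the TTG products, so the agreement with that simulation is qualitative.

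## V. Conclusion

We have replaced the truncated TTG decoupling by one that is exact for arbitrary atomic displacements and finite rotations. Its three factors satisfy a global and a local balance law, and that balance fixes them up to the choice of reference configuration. The local law bounds the separation of independent events and rules out exact synchrony for finite volume-preserving clusters, whereas planar bands are exactly synchronous.

A solvable layer reproduces the sequence of synchrony, separation and renewed synchrony. It predicts that rotation peaks move onto the hard ligaments when soft spots are closer than about four band thicknesses. The extreme-value ranking of dilatation also occurs in Gaussian fields, and Eq. (18) offers a calibrated alternative. Both predictions can be tested on existing particle trajectories, since the factors require only positions.
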